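\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title[Base-point-free pencils]{Base-point-free pencils in the Brill--Noether range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a curve of genus $g$ whose gonality is $o(g)$, and which is not a covering of bounded degree, has a rational function of every degree $d\ge(\frac12+o(1))g$. The functions are unobstructed, and for such functions the constant $\frac12$ is optimal. We also give sharp bounds in terms of the degree of a projective model: for a space curve of degree $n$, every $d\ge (g+n-1)/2$ occurs.
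\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a smooth connected projective curve of genus $g\ge1$ over $\mathbb C$. The degrees of the rational functions on $X$ form a numerical semigroup $S(X)$, the \emph{L\"uroth semigroup} of $X$ \cite{MH}. Its positive elements are the degrees of the base-point-free pencils, and the least of them is the gonality. The positive integers outside $S(X)$ are called \emph{gaps}; none exceeds $g$.

The existence theorem of Brill--Noether theory \cite[Ch.~V]{ACGH} gives a pencil of each degree $d\ge g/2+1$. On a special curve all these pencils may have base points. For instance, every odd $d\le g$ is a gap if $X$ is hyperelliptic. This raises the problem of deciding which special curves have base-point-free pencils throughout the Brill--Noether range. We approach it through the following invariant.

\begin{definition}
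A non-constant rational function $u$ on $X$, with polar divisor $D$, is \emph{free} if $H^0(K_X-2D)=0$, that is, if $H^1(u^*T_{\PP^1})=0$. The least degree of a free function is denoted by $\varphi(X)$.
\end{definition}

We shall see in \S1 that free functions exist in every degree $d\ge\varphi(X)$. For such $d$ the following hold.
\begin{itemize}
\item[(a)] $d\in S(X)$.
\item[(b)] The scheme $G^1_d(X)$ of pencils has a generically smooth component of the expected dimension $2d-g-2$ whose general member has no base points.
\item[(c)] If $d\ge\varphi(X)+4$, then $X$ is a simply branched covering of $\PP^1$ of degree $d$.
\end{itemize}
Since $1,u,u^2\in H^0(2D)$, the Riemann--Roch theorem gives
\begin{equation}\label{lower}
\varphi(X)\ge g/2+1 .
\end{equation}

Base-point-free pencils of degree near $g/2$ are known to exist on several classes of curves. These include general $k$-gonal curves, treated by Coppens, Keem and Martens \cite{CKM2}, and smooth plane curves, whose L\"uroth semigroups were determined by Greco and Raciti \cite{GR} and Coppens \cite{Co}. Double and triple coverings are studied in \cite{BK}, \cite{KKO} and \cite{Sh}, and particular coverings of higher degree with a prescribed pencil are constructed in \cite{BKS}. The published results known to us for arbitrary curves rest on dimension theorems of Martens--Mumford type \cite{CKM1}. On curves of gonality $k$ and large genus they reach degrees down to about $g-k$ \cite{Ba}. The classical range for (c) is $d\ge g+1$ \cite{Fu}.

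Our purpose is to reach $g/2$, asymptotically, on curves of small gonality, with no assumption of generality.

In \S2 we suppose that $X$ is birational to a non-degenerate curve of degree $n$ in $\PP^r$, with arbitrary singularities. We prove (Theorem \ref{model}) that
\[
\varphi(X)\le
\begin{cases}
\dfrac g2+\dfrac{3(n-1)}4 & \text{if } r=2,\\[2ex]
\dfrac{g+n-r+2}{2} & \text{if } r\ge3 .
\end{cases}
\]
The bounds for plane curves and for space curves are attained in arbitrarily large genus (Remark \ref{sharp}).

In \S3 we consider a covering $f:X\to\PP^1$ of degree $k$ with any monodromy group. We prove (Theorem \ref{main}) that for each $\varepsilon>0$ there is an explicit $m$ such that
\[
\varphi(X)\le\Big(\frac12+\varepsilon\Big)(g+k),
\]
unless $f$ factors through a covering $X\to Y$ of degree between $2$ and $m$. Thus a gap larger than $(\frac12+\varepsilon)g$ forces $X$ either to be a covering of bounded degree or to have gonality proportional to $g$ (Corollary \ref{gaps}). The first alternative does occur. We do not know whether the second can be omitted, so the problem remains open for curves of linear gonality.

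The main tool is Proposition \ref{tower}. It produces a free function from a sequence of linear relations among points of successive tangential projections of the canonical curve. It is related to the smoothing of combs \cite[II.7]{Ko}, but only the last stage has to be unobstructed. We find the relations inside fibres of $f$. In \S2 they are controlled by Castelnuovo's method, and in \S3 by a theorem of Seymour on circuits of matroids.

\section{Preliminaries}

We use the following conventions.
\begin{itemize}
\item $K$ is a canonical divisor of $X$, and $\Omega:=H^0(K)$.
\item If $W\subseteq\Omega$ is a subspace and $D$ is an effective divisor, $W(-D)$ is the space of forms in $W$ that vanish on $D$.
\item Finite subsets of $X$ are identified with reduced divisors.
\item For a finite set $F\subset X$, $M(W,F)$ is the matroid on $F$ in which a subset is independent if it imposes independent conditions on $W$. A \emph{circuit} is a minimal dependent set. Our reference for matroids is \cite{Ox}.
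\end{itemize}

A non-empty finite set $E\subset X$ is called \emph{$W$-tied} if there are non-zero tangent vectors $v_p\in T_pX$, $p\in E$, such that
\[
\sum_{p\in E}\omega(v_p)=0\qquad\text{for all }\omega\in W .
\]
Every circuit of $M(W,F)$ is $W$-tied. By the residue criterion for the Mittag-Leffler problem \cite[\S18]{Fo}, $E$ is $\Omega$-tied if and only if it is the polar divisor of a rational function.

\begin{lemma}\label{merge}
Let $W\subseteq\Omega$, and let $E,E'$ be disjoint finite sets. Suppose that $E$ is $W$-tied, that $E'$ is $W(-2E)$-tied, and that $W(-2E-2E')=0$. Then arbitrarily close to $E\cup E'$ there is a $W$-tied set $E''$ of the same cardinality with $W(-2E'')=0$.
\end{lemma}

\begin{proof}
At each $p\in E\cup E'$ choose a local coordinate $z_p$ centred at $p$, and write $\omega=\omega_p(z_p)\,dz_p$. For $\xi=(z_p,\lambda_p)_{p\in E}$, with $\lambda_p\in\mathbb C$, define $\Phi(\xi)\in W^*$ by
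\[
\Phi(\xi)(\omega)=\sum_{p\in E}\lambda_p\,\omega_p(z_p).
\]
Define $\Psi(\eta)\in W^*$ in the same way from $E'$. If all $\lambda_p$ are non-zero, the image of $d\Phi_\xi$ is spanned by the functionals $\omega\mapsto\omega_p(z_p)$ and $\omega\mapsto\omega_p'(z_p)$. It is therefore the annihilator of the forms that vanish doubly at the points with coordinates $z_p$. The same holds for $\Psi$.

By hypothesis there are $\xi_0$ and $\eta_0$, with all $z_p=0$ and all $\lambda_p\ne0$, such that $\Phi(\xi_0)=0$ and $\Psi(\eta_0)$ annihilates $W(-2E)$. Hence $d\Phi_{\xi_0}(\zeta_0)+\Psi(\eta_0)=0$ for some $\zeta_0$. The map
\[
\Theta(t,\zeta,\eta):=t^{-1}\Phi(\xi_0+t\zeta)+\Psi(\eta)
\]
is holomorphic near $(0,\zeta_0,\eta_0)$ and vanishes at that point. Its differential with respect to $(\zeta,\eta)$ is $d\Phi_{\xi_0+t\zeta}\oplus d\Psi_\eta$. This is surjective at $(0,\zeta_0,\eta_0)$, because $W(-2E-2E')=0$.

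By the implicit function theorem, for small $t\ne0$ there is a zero $(t,\zeta,\eta)$ of $\Theta$ near $(0,\zeta_0,\eta_0)$ at which this differential is still surjective. Let $E''$ be the set of points given by $\xi_0+t\zeta$ and $\eta$. The equation $\Phi(\xi_0+t\zeta)+t\Psi(\eta)=0$ shows that $E''$ is $W$-tied, and the surjectivity shows that $W(-2E'')=0$.
\end{proof}

\begin{proposition}\label{tower}
Let $E_1,\dots,E_l$ be pairwise disjoint finite subsets of $X$. Put $D_0:=0$ and $D_j:=E_1+\dots+E_j$. Suppose that
\begin{itemize}
\item[(i)] $E_j$ is $\Omega(-2D_{j-1})$-tied for $j=1,\dots,l$;
\item[(ii)] $\Omega(-2D_l)=0$.
\end{itemize}
Then $X$ has a free function of every degree $d\ge\deg D_l$.
\end{proposition}

\begin{proof}
Every non-empty finite set is tied for the zero space. After appending one more set if necessary, we may thus assume that $d=\deg D_l$.

If $l=1$, then $E_1$ is the polar divisor of a free function. If $l\ge2$, apply Lemma \ref{merge} to $W=\Omega(-2D_{l-2})$, $E=E_{l-1}$ and $E'=E_l$. We can take $E''$ disjoint from $D_{l-2}$. Then $E_1,\dots,E_{l-2},E''$ satisfies (i) and (ii), and we conclude by induction on $l$.
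\end{proof}

\begin{corollary}\label{abc}
For each $d\ge\varphi(X)$ there is a free function of degree $d$, and statements {\rm(a)}, {\rm(b)} and {\rm(c)} of \S0 hold.
\end{corollary}

\begin{proof}
Let $D$ be a reduced fibre of a free function of degree $\varphi(X)$. Proposition \ref{tower} with $E_1=D$ gives the first assertion, and so (a). By the base-point-free pencil trick, the Petri map of the pencil defined by a free function is injective. This gives (b), by \cite[IV.4]{ACGH}.

For (c), note that $h^0(K-2D+p+q)\le2$ for all $p,q\in X$. The divisors in all the systems $|K-2D+p+q|$ therefore form a family of dimension at most $3$. A general set $E$ of $d-\varphi(X)\ge4$ points lies in none of them. So $H^0(K-2D-2E+p+q)=0$ for all $p,q$. By semicontinuity and compactness the same is true with $D+E$ replaced by any nearby divisor. Lemma \ref{merge} now gives a free function $u$ of degree $d$ with $u^*T_{\PP^1}$ very ample.

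The space of maps $X\to\PP^1$ is smooth at $u$, with tangent space $H^0(u^*T_{\PP^1})$. Replace $u$ by a general nearby map. Then the branching type is locally constant, and the ramification points move holomorphically. Suppose that $p$ has ramification index at least $3$. Differentiating $u_t'(p_t)=0$ in local coordinates gives $\dot u'(p)=0$ for every tangent vector $\dot u$. Suppose instead that $p\ne q$ are ramification points in one fibre. Differentiating $u_t(p_t)=u_t(q_t)$ gives $\dot u(p)=\dot u(q)$ for every $\dot u$. Both conclusions contradict very ampleness.
\end{proof}

Our examples rely on a familiar argument of Cayley--Bacharach type.

\begin{lemma}\label{theta}
If $L$ is a line bundle with $L^{\otimes2}\cong\cO(K)$, then $\varphi(X)\ge2h^0(L)$.
\end{lemma}

\begin{proof}
Let $D$ be a reduced fibre of a free function. If $s\in H^0(L)$ vanishes on $D$, then $s^2\in\Omega(-2D)=0$. Hence $H^0(L)$ embeds in $L|_D$. A relation showing that $D$ is $\Omega$-tied defines a non-degenerate quadratic form $s\mapsto\sum_{p\in D}s^2(v_p)$ on $L|_D$. The subspace $H^0(L)$ is totally isotropic for this form, so $2h^0(L)\le\deg D$.
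\end{proof}

\section{Curves of given degree and genus}

This section treats coverings whose fibres are in uniform position.

\begin{theorem}\label{uniform}
Let $f:X\to\PP^1$ be a covering of degree $k$ whose monodromy group contains the alternating group $A_k$. Then
\[
\varphi(X)\le\frac{g+k+1}{2}+\frac{g-1}{k}.
\]
\end{theorem}

\begin{theorem}\label{model}
Suppose that $X$ is birational to a non-degenerate curve of degree $n$ in $\PP^r$.
\begin{itemize}
\item[(i)] If $r=2$, then $\varphi(X)\le g/2+3(n-1)/4$.
\item[(ii)] If $r\ge3$, then $\varphi(X)\le(g+n-r+2)/2$.
\end{itemize}
\end{theorem}

We first study an arbitrary covering $f:X\to\PP^1$, of degree $k$ and with monodromy group $G$. For an effective divisor $D$ put
\[
\cV_D:=f_*\cO(K-2D),\qquad h(D):=h^0(\cV_D)=\dim\Omega(-2D).
\]
The bundle $\cV_D$ is a direct sum of line bundles. The summands of non-negative degree form the subbundle $\cV_D^+$ generated by the global sections. Let $a(D)$ be its rank.

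Let $F=f^{-1}(x)$ be a reduced fibre disjoint from $D$. The fibre of $\cV_D^+$ at $x$ is the image of $\Omega(-2D)$ in $\bigoplus_{p\in F}T_p^*X$. Hence
\[
M_D:=M(\Omega(-2D),F)
\]
has rank $a(D)$. Since $F$ is $\Omega$-tied, each point of $F$ lies in a circuit. In other words $M_D$ has no coloops, and in particular $a(D)\le k-1$.

As $x$ varies, the pairs consisting of $x$ and a subset of $f^{-1}(x)$ form a finite \'etale covering of an open subset of $\PP^1$. The rank of the subset is lower semicontinuous in the Zariski topology on this covering. It is therefore locally constant once finitely many more values of $x$ are discarded. We call the remaining fibres \emph{general}. For a general fibre, $M_D$ is invariant under $G$.

\begin{lemma}\label{step}
Let $F$ be a general fibre, let $E\subseteq F$ be a circuit of $M_D$, and put $D':=D+E$.
\begin{itemize}
\item[(i)] $2(\#E-1)\le\big(h(D)+a(D)\big)-\big(h(D')+a(D')\big)$.
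\item[(ii)] If $\#E=a(D)+1$, then $\Omega(-2D')=\Omega(-2D-2F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F=f^{-1}(x)$ and $\cU:=\cV_D^+\cap\cV_{D'}$. Then
\[
\cV_D^+(-2x)\subseteq\cU\subseteq\cV_D^+,\qquad H^0(\cU)=\Omega(-2D').
\]
Remove one point from $E$ to obtain an independent set $I$. By Nakayama's lemma, the stalk of $\cV_D^+$ at $x$ maps onto $\bigoplus_{p\in I}\cO(K)|_{2p}$. This map kills $\cU$, so
\begin{equation}\label{length}
\operatorname{length}(\cV_D^+/\cU)\ge2(\#E-1).
\end{equation}
If $\#E=a(D)+1$, this forces $\cU=\cV_D^+(-2x)$, which proves (ii).

The bundle $\cU(2x)$ contains $\cV_D^+$ and has the same rank, so it is generically generated by global sections. Hence all summands of $\cU$ have degree at least $-2$. Exactly $a(D')$ of them have non-negative degree, because $\cU$ and $\cV_{D'}$ have the same global sections. It follows that $h^1(\cU)\le a(D)-a(D')$. Since $\chi(\cV_D^+)=h(D)$, inequality (\ref{length}) gives
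\[
h(D')=\chi(\cU)+h^1(\cU)\le h(D)-2(\#E-1)+a(D)-a(D').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $F$ be a fibre, and for $i\ge1$ put
\[
a_i:=h^0(K-(i-1)F)-h^0(K-iF).
\]
This is the number of summands of $f_*\cO(K)$ of degree at least $i-1$. Thus
\[
k-1\ge a_1\ge a_2\ge\cdots,\qquad\sum_i a_i=g .
\]
Let $l\ge1$ be the number of odd $i$ with $a_i>0$. Then $h^0(K-2lF)=0$.

We construct distinct fibres $F_1,\dots,F_l$ and subsets $E_j\subseteq F_j$ such that, with $D_j=E_1+\dots+E_j$,
\begin{equation}\label{full}
\Omega(-2D_j)=\Omega(-2F_1-\dots-2F_j).
\end{equation}
Suppose this is done up to $j-1$, and take a new general fibre $F_j$. The matroid $M_{D_{j-1}}$ on $F_j$ has rank $a_{2j-1}$. The group $G$ is transitive on the subsets of any given size, so any $a_{2j-1}+1$ points of $F_j$ form a circuit. Let $E_j$ be such a set. Then (\ref{full}) follows from Lemma \ref{step}(ii).

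Proposition \ref{tower} now gives $\varphi(X)\le l+\sum_{j=1}^l a_{2j-1}$. Using $a_1+\dots+a_{2l-1}\le g$, we obtain
\begin{equation}\label{basic}
2\varphi(X)\le g+a_1+2l-\sum_{j=2}^{l}(a_{2j-2}-a_{2j-1}).
\end{equation}
Since $a_{2l-1}>0$, the system $|K-(2l-2)F|$ is non-empty, so $(l-1)k\le g-1$. Together with $a_1\le k-1$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Let $f$ be given by a general pencil of hyperplanes. It has degree $n$, and its monodromy group is $S_n$ by the uniform position theorem \cite[III.1]{ACGH}. So (\ref{basic}) holds, and $a_1=n+1-h^0(F)\le n-r$.

Castelnuovo's argument shows that
\begin{equation}\label{cast}
a_i\ge a_{i+1}+r-1\qquad\text{whenever }a_{i+1}>0 .
\end{equation}
Indeed, let $H$ be the hyperplane class and let $F$ be a general fibre. By monodromy, any $a_{i+1}$ points of $F$ impose independent conditions on $H^0(K-iH)$, and any $r$ of them impose independent conditions on linear forms. Take $T\subseteq F$ with $\min\{n,a_{i+1}+r-1\}$ points. For $p\in T$, split $T\setminus\{p\}$ into two sets with at most $a_{i+1}-1$ and at most $r-1$ points. Choose a section of $K-iH$ vanishing on the first set and a linear form vanishing on the second, neither vanishing at $p$. Their product is a section of $K-(i-1)H$ that vanishes on $T\setminus\{p\}$ but not at $p$. Hence $a_i\ge\#T$. Since $a_i<n$, this is (\ref{cast}).

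From (\ref{basic}) and (\ref{cast}) we get
\[
2\varphi(X)\le g+n-r+2-(l-1)(r-3).
\]
This proves (ii). If $r=2$, then (\ref{cast}) gives $1\le a_{2l-1}\le n-2l$. Hence $2\varphi(X)\le g+n+l-1\le g+3(n-1)/2$, which is (i).
\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{model} cannot be improved for $r=2$ or $r=3$.

(i) Let $X$ be a smooth plane curve of odd degree $n\ge3$. Lemma \ref{theta} with $L=\cO_X((n-3)/2)$ gives
\[
\varphi(X)\ge\frac{n^2-1}{4}=\frac g2+\frac{3(n-1)}4 .
\]

(ii) Let $X$ be a smooth curve of bidegree $(k,b)$ on a smooth quadric surface, with $k,b\ge2$ even. Here $n=k+b$ and $g=(k-1)(b-1)$. Lemma \ref{theta} with $L=\cO_X(k/2-1,b/2-1)$ gives
\[
\varphi(X)\ge\frac{kb}{2}=\frac{g+n-1}{2}.
\]
\end{remark}

\section{Arbitrary coverings}

Lemma \ref{step}(i) shows that a circuit with $N$ points lowers $h+a$ by at least $2N-2$. To approach $g/2$ we therefore need long circuits. For an integer $c\ge2$ put
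\[
m(c):=(4c^8)^{2c}.
\]

\subsection{Long circuits}
We recall some facts about matroids \cite{Ox}. A \emph{cocircuit} is a minimal set whose complement does not span. Every matroid of positive rank has one, and each cocircuit lies in a single connected component. The cocircuits of a contraction $M/H$ are the cocircuits of $M$ disjoint from $H$. In particular, contraction creates no coloops.

We use the following theorem of Seymour, published by Ding, Oporowski and Oxley.

\begin{lemma}[\cite{DOO}]\label{seymour}
Let $P$ be a circuit of maximum size in a connected matroid $M$. Then every circuit of $M/P$ has fewer elements than $P$. \qed
\end{lemma}

In the next lemma the whole set counts as a block of imprimitivity.

\begin{lemma}\label{long}
Let $M$ be a matroid without coloops on a set of $k$ points, invariant under a transitive group $G$. Suppose that $M$ has rank at least $k/c$ and that all its circuits have at most $c$ points. Then $G$ has a block whose size is between $2$ and $m(c)$.
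\end{lemma}

\begin{proof}
\emph{Step 1: a nested family of sets.} We define a family $\mathcal N$ in generations, each member carrying a connected minor of $M$. The first generation consists of the components of $M$. For each member $Z$, with minor $M_Z$, choose a largest circuit $P_Z$ of $M_Z$. It exists because there are no coloops. The children of $Z$ are the components of $M_Z/P_Z$.

By Lemma \ref{seymour} there are at most $c$ generations. The members of one generation are disjoint, so each point lies in at most $c$ members of $\mathcal N$.

For $\theta\ge1$ let $H_\theta$ be the union of the $P_Z$ with $\#Z>\theta$. There are fewer than $ck/\theta$ such $Z$, so
\begin{equation}\label{H}
\#H_\theta<c^2k/\theta .
\end{equation}
The components of $M/H_\theta$ are the maximal members of $\mathcal N$ among those with at most $\theta$ points.

\smallskip
\emph{Step 2: a small cocircuit.} For $\theta=c^3$, the set $H_\theta$ has fewer than $k/c$ points. Hence $M/H_\theta$ has positive rank, and so it has a cocircuit $Q$. Then $Q$ is a cocircuit of $M$, and $2\le\#Q\le c^3$.

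Consider the finest partition of the points for which every translate of $Q$ under $G$ lies in one class. The classes are blocks for $G$, of some size $b\ge2$. We shall prove that $b\le m(c)$. Choose at most $k$ translates $Q_1,Q_2,\dots$ that already generate this partition. For each $\sigma\in G$, the sets $\sigma Q_j$ generate it as well.

\smallskip
\emph{Step 3: choice of a scale.} Put $R:=4c^8$. For $0\le i<2c$, call a point \emph{$i$-bad} if it lies in a member of $\mathcal N$ whose size is in $(R^i,R^{i+1}]$. Each point is $i$-bad for at most $c$ values of $i$. So we can fix $i$ for which at most $k/2$ points are $i$-bad. Put $\theta:=R^i$ and $H:=H_{R\theta}$. By (\ref{H}),
\begin{equation}\label{H2}
\#H<\frac{k}{4c^6\theta}\le\frac k4 .
\end{equation}
Call a component of $M/H$ \emph{small} if it has at most $\theta$ points. A point that is neither $i$-bad nor in $H$ lies in a small component. Hence there are at least $k/(4\theta)$ small components.

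\smallskip
\emph{Step 4: averaging.} Since $G$ is transitive, the average of $\#(\sigma Q_j\cap H)$ over $\sigma\in G$ is at most $c^3\#H/k$. So there is a $\sigma$ for which at most $c^3\#H$ of the sets $\sigma Q_j$ meet $H$.

Suppose that $b>\theta$. A small component $Z$ is then not a union of blocks. Hence some $\sigma Q_j$ meets $Z$ without being contained in it. This $\sigma Q_j$ must meet $H$, for otherwise it would be a cocircuit of $M/H$ and would lie in one component. Each $\sigma Q_j$ meets at most $c^3$ components. Therefore
\[
\frac{k}{4\theta}\le c^6\,\#H,
\]
which contradicts (\ref{H2}). We conclude that $b\le\theta\le m(c)$.
\end{proof}

\subsection{The bound for $\varphi(X)$}

\begin{theorem}\label{main}
Let $c\ge2$ be an integer, and let $f:X\to\PP^1$ have degree $k$. Suppose that there is no factorization $X\to Y\to\PP^1$ of $f$ with $2\le\deg(X\to Y)\le m(c)$, where $Y\to\PP^1$ is allowed to have degree one. Then
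\[
\varphi(X)\le\Big(\frac12+\frac{3}{2c}\Big)(g+k).
\]
\end{theorem}

\begin{proof}
The hypothesis says that the monodromy group has no block of size between $2$ and $m(c)$. In particular $k>c$.

Start with $D_0=0$, and suppose that $D_{j-1}$ has been defined and that $a(D_{j-1})\ge k/c$. Apply Lemma \ref{long} to the matroid $M_{D_{j-1}}$ on a general fibre. It gives a circuit $E_j$ with at least $c+1$ points, and we put $D_j:=D_{j-1}+E_j$. Since $E_j$ has positive rank, $h(D_j)<h(D_{j-1})$. The process therefore stops at a divisor $D=D_l$ with $a(D)<k/c$.

Write $h:=h(D)$. We have $h(0)=g$ and $a(0)\le k-1$. Adding the inequalities of Lemma \ref{step}(i), we find
\begin{equation}\label{sum}
\frac{2c}{c+1}\deg D\le\sum_{j=1}^l2(\#E_j-1)\le g+k-(h+1).
\end{equation}
Every summand of $\cV_D$ has degree at most $(2g-2)/k$. Hence
\begin{equation}\label{rest}
h+1\le a(D)\,\frac{2g-2+k}{k}+1\le\frac{2(g+k)}{c}.
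\end{equation}

Let $E_{l+1}$ consist of $h+1$ general points of $X$. Any $h$ of them impose independent conditions on $\Omega(-2D)$. So $E_{l+1}$ is $\Omega(-2D)$-tied, and $\Omega(-2D-2E_{l+1})=0$. Proposition \ref{tower}, together with (\ref{sum}) and (\ref{rest}), gives
\begin{align*}
\varphi(X)\le\deg D+h+1&\le\frac{c+1}{2c}(g+k)+\frac{h+1}{2}\\
&\le\Big(\frac12+\frac{3}{2c}\Big)(g+k).\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{necessary}
The hypothesis on factorizations cannot be dropped, and $m(c)$ has to tend to infinity with $c$. In Remark \ref{sharp}(ii), fix $k$ and let $b\to\infty$. For general $X$ the projection of degree $k$ is simply branched, so it has no non-trivial factorization. Nevertheless
\[
\frac{\varphi(X)}{g+k}\longrightarrow\frac12+\frac1{2(k-1)} .
\]
\end{remark}

\subsection{Gaps of L\"uroth semigroups}

\begin{corollary}\label{gaps}
Let $0<\varepsilon\le1/2$ and $c:=\lceil 9/(2\varepsilon)\rceil$. For every curve $X$ of genus $g\ge1$, at least one of the following holds.
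\begin{itemize}
\item[(i)] $X$ has a free function of every degree $d\ge(\frac12+\varepsilon)g$. In particular all gaps of $S(X)$ are smaller than $(\frac12+\varepsilon)g$.
\item[(ii)] There is a covering $X\to Y$ of degree between $2$ and $m(c)$.
\item[(iii)] The gonality of $X$ is greater than $\varepsilon g$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that (ii) and (iii) fail. Theorem \ref{main}, applied to a function of least degree, gives
\[
\varphi(X)\le\Big(\frac12+\frac\varepsilon3\Big)(1+\varepsilon)g\le\Big(\frac12+\varepsilon\Big)g .
\]
Now (i) follows from Corollary \ref{abc}.
\end{proof}

\begin{remark}
In view of (\ref{lower}), the results above give $\varphi(X)=(\frac12+o(1))g$ in each of the following cases.
\begin{itemize}
\item[(i)] $X$ has a birational projective model of degree $o(g)$. This includes all smooth complete intersection curves, as $g\to\infty$.
\item[(ii)] $X$ is a covering of $\PP^1$ of degree $k$ with primitive monodromy group, where $k\to\infty$ and $g/k\to\infty$. Primitivity is automatic if $k$ is prime.
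\end{itemize}
Two questions remain. The first is whether alternative (iii) can be removed from Corollary \ref{gaps}. The second is which coverings of bounded degree have gaps well above $g/2$. Hyperelliptic curves do, whereas Remark \ref{necessary} concerns only free functions.
\end{remark}

\begin{thebibliography}{CKM2}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves}, Vol. I, Springer, New York, 1985.

\bibitem[Ba]{Ba} E. Ballico, \emph{On the existence of primitive pencils for smooth curves}, arXiv:1601.02408.

\bibitem[BK]{BK} E. Ballico and C. Keem, \emph{On multiple coverings of irrational curves}, Arch. Math. (Basel) \textbf{65} (1995), 151--160.

\bibitem[BKS]{BKS} E. Ballico, C. Keem and D. Shin, \emph{Pencils on coverings of a given curve whose degree is larger than the Castelnuovo--Severi lower bound}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{2} (2007), 103--107.

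\bibitem[Co]{Co} M. Coppens, \emph{The existence of base point free linear systems on smooth plane curves}, J. Algebraic Geom. \textbf{4} (1995), 1--15.

\bibitem[CKM1]{CKM1} M. Coppens, C. Keem and G. Martens, \emph{Primitive linear series on curves}, Manuscripta Math. \textbf{77} (1992), 237--264.

\bibitem[CKM2]{CKM2} M. Coppens, C. Keem and G. Martens, \emph{The primitive length of a general $k$-gonal curve}, Indag. Math. (N.S.) \textbf{5} (1994), 145--159.

\bibitem[DOO]{DOO} G. Ding, B. Oporowski and J. Oxley, \emph{On infinite antichains of matroids}, J. Combin. Theory Ser. B \textbf{63} (1995), 21--40.

\bibitem[Fo]{Fo} O. Forster, \emph{Lectures on Riemann surfaces}, Springer, New York, 1981.

\bibitem[Fu]{Fu} W. Fulton, \emph{Hurwitz schemes and irreducibility of moduli of algebraic curves}, Ann. of Math. \textbf{90} (1969), 542--575.

\bibitem[GR]{GR} S. Greco and G. Raciti, \emph{The L\"uroth semigroup of plane algebraic curves}, Pacific J. Math. \textbf{151} (1991), 43--56.

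\bibitem[KKO]{KKO} T. Kato, C. Keem and A. Ohbuchi, \emph{On triple coverings of irrational curves}, arXiv:alg-geom/9506026.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, Berlin, 1996.

\bibitem[MH]{MH} T. T. Moh and W. Heinzer, \emph{On the L\"uroth semigroup and Weierstrass canonical divisors}, J. Algebra \textbf{77} (1982), 62--73.

\bibitem[Ox]{Ox} J. Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, Oxford, 2011.

\bibitem[Sh]{Sh} D. Shin, \emph{Base-point-free pencils on triple covers of smooth curves}, arXiv:0806.1849.

\end{thebibliography}
\end{document}
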